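\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pin}{\psi_{\rm in}}
\newcommand{\pout}{\psi_{\rm out}}
\begin{document}
\begin{center}
{\Large\bf Universal optical quantum computer based on\\ the domain structure of one crystal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that one quadratic nonlinear crystal, programmed only by its domain structure, can execute any quantum circuit on single photons. It needs no pump, cavity, beam splitter, switch or intermediate measurement. We use the lossless three-wave model with group-velocity mismatch and keep all temporal modes. The error of our controlled-sign gate falls exponentially with the crystal length. We show that no domain structure and no pulse shape can do better, up to the constant in the exponent, and that a regular structure cannot beat a power law. A circuit of depth $T$ on a line of $n$ qubits is executed with error $\varepsilon$ in a length $(nT)^{1+o(1)}\ln(1/\varepsilon)$, using $O(nT)$ photons and a bandwidth proportional to $nT/\varepsilon$.
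\end{abstract}

\section{Introduction}
An optical quantum computer (OQC) usually needs many components. In 2001 Sazonova and Singh [1] suggested doing all its logic inside one crystal with a regular domain structure (RDS). They assigned gates to different harmonics, but derived no gate and estimated no error.

Later work showed where the difficulty lies. If each wave is a single mode, up-conversion followed by down-conversion gives a controlled-sign (CZ) gate [2], and quadratic interactions are universal [3]. Travelling pulses contain a continuum of modes, however, and the interaction distorts and entangles them [4--6]. The known remedy is to let the two pulses pass through each other in a uniform medium [7--9]. This gives one gate, which becomes accurate in the limit of long pulses. The rest of the computer must still be built around it.

In this article we let the domain structure vary along the crystal. We first find what any crystal requires in order to perform a gate (Theorem 1). We then construct a gate whose error is exponentially small in the length, which is impossible in a uniform crystal (Theorem 2). Finally we put a whole circuit, with its one-qubit gates and its wiring, into one crystal (Theorem 3). To our knowledge all three results are new.

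\section{Quantum computer}
\subsection{Crystal with a domain structure}
\subsubsection{Hamiltonian of the crystal with three waves}
The crystal occupies $0\le z\le L$. It guides three waves $a,b,c$ with $\omega_c=\omega_a+\omega_b$ and group velocities $v_a<v_c<v_b$. We neglect loss and group-velocity dispersion. We measure time in the frame of $c$ and divide it by $v_a^{-1}-v_b^{-1}$, so that it becomes a length. Put
\[
\alpha=\frac{v_a^{-1}-v_c^{-1}}{v_a^{-1}-v_b^{-1}},\qquad \beta=1-\alpha,\qquad \mu=\min(\alpha,\beta)>0 .
\]
An $a$ photon entering at time $x$ and a $b$ photon entering at time $y$ meet at the point $s$ and the time $t$, where
\begin{equation}
s=y-x,\qquad t=\beta x+\alpha y,\qquad dx\,dy=dt\,ds .
\end{equation}
In the interaction picture the state obeys $i\partial_z\Psi=\hat H(z)\Psi$, with
\begin{equation}\label{H}
\hat H(z)=ig^*(z)\int dt\;\hat c^\dagger(t)\,\hat a(t-\alpha z)\,\hat b(t+\beta z)+{\rm h.c.}
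\end{equation}
and $[\hat a(x),\hat a^\dagger(x')]=\delta(x-x')$, and likewise for $\hat b,\hat c$. We use the usual envelope description of quasi-phase matching [10]: the duty cycle of the domains sets $|g|$, and their displacement sets $\arg g$. So a \emph{domain structure} is a piecewise continuous complex function on $[0,L]$ with
\[
|g(z)|^2\le\Gamma .
\]
Here $\Gamma$ is the largest available down-conversion rate of a $c$ photon per unit length. The structure is \emph{regular} if $g(z)=g(0)e^{ik_0z}$.

To define the point interaction, we replace $z$ by $s$ in the arguments of $\hat a,\hat b$ and average with a weight $h_\eta(s-z)$, a smooth even probability density supported in $[-\eta,\eta]$. Then $\hat H$ is bounded at each finite photon number, and the evolution $\hat U$ is unitary. All errors below are upper limits as $\eta\to0$.

Let $\psi(t,s)$ be the amplitude of one pair and $\phi(t)$ that of a $c$ photon. The variable $t$ is conserved, and we omit it. Eliminating $\psi$ by $\partial_z\psi=-g\,h_\eta(s-z)\phi$ gives
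\[
\phi'(z)=g^*(z)\Big[(h_\eta*\pin)(z)-\int_0^z(h_\eta*h_\eta)(z-z')\,g(z')\phi(z')\,dz'\Big].
\]
The kernel is nonnegative, and half of its unit mass lies at $z'<z$. By Gronwall's inequality $\phi$ converges uniformly, and the outgoing pair converges in norm, to the solution of
\begin{equation}\label{io}
\phi'=g^*\pin-\tfrac12|g|^2\phi=g^*\pout+\tfrac12|g|^2\phi,\qquad \pout=\pin-g\phi .
\end{equation}
All functions here are taken at $s=z$. These are the equations of a cavity with a variable coupler, with $z$ in the role of time. They can be solved in either direction, and
\begin{equation}\label{flux}
(|\phi|^2)'=|\pin|^2-|\pout|^2 .
\end{equation}
Hence each part of the crystal acts unitarily.

\subsubsection{Quantum logic gates}
One-qubit gates and CZ give any two-qubit gate in a bounded number of steps [11]. In particular, CNOT is CZ written in the basis $(\ket0\pm\ket1)/\sqrt2$ of the target.

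Encode two qubits in any orthonormal pulses $A_0,A_1$ of wave $a$ and $B_0,B_1$ of wave $b$. A rail that bypasses the crystal can be represented by a pulse that meets no partner inside it. With two reference qubits, the input and the ideal output of CZ are
\begin{align*}
\Psi&=\tfrac12\sum_{j,k}A_j(x)B_k(y)\ket{jk},\\
\Psi_{\rm id}&=\tfrac12\sum_{j,k}(-1)^{jk}e^{i(\theta+j\theta_a+k\theta_b)}A_j(x-d_a)B_k(y-d_b)\ket{jk}.
\end{align*}
We allow fixed phases and fixed time shifts $d_a,d_b$, since they carry no information about the qubits. We call $d=d_b-d_a$ the \emph{delay} and
\[
\varepsilon=\|\hat U\Psi-\Psi_{\rm id}\|
\]
the \emph{error}. For the best $\theta$, the process fidelity is $(1-\varepsilon^2/2)^2$.

\subsubsection{Minimum requirements for a gate}
\begin{theorem}
For all pulses, phases and time shifts, the following hold.
\begin{enumerate}
\item If $d\le1/(4\Gamma)$, every structure has $\varepsilon\ge\min\{1/20,\,1/(8\Gamma L)\}$.
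\item Every regular structure has $\varepsilon\ge c\,(1+\Gamma L)^{-6}$, with an absolute constant $c>0$.
\item Every structure has $\varepsilon\ge e^{-7\Gamma L}/32$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $\varepsilon\le1/20$. Let $|\cdot|$ include the norm over $t$ and the reference qubits. Put
\[
P(z)=|\phi(z)|^2,\qquad F(z)=\int_{z-d}^z|\pin(s)|^2ds .
\]
We have $\Psi_{\rm id}(s)=\hat W\pin(s-d)$, where the unitary $\hat W$ shifts $t$ and multiplies the reference states by phases. On any set of values of $s$, the squared norms of $\pout$ and $\Psi_{\rm id}$ differ by at most $2\varepsilon$. So (\ref{flux}) gives $|P-F|\le2\varepsilon$. Also $P(0)=0$ and $P(L)\le\varepsilon^2$.

Group each photon with its reference qubit. Then $\Psi$ is a product, while $\Psi_{\rm id}$ has two Schmidt coefficients $1/\sqrt2$. Hence $\|\Psi_{\rm id}-\Psi\|^2\ge2-\sqrt2$, and
\begin{equation}\label{need}
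\tfrac12\le\|\pout-\pin\|^2=\int_0^L|g|^2P\,dz\le\Gamma\big(\max(d,0)+2\varepsilon L\big).
\end{equation}
The last step uses that $F$ has the sign of $d$ and has integral $d$ over the line. This proves item 1, and also item 3 when $d\le1/(4\Gamma)$.

Now let $d>1/(4\Gamma)$. On $I=[z,z+1/(4\Gamma)]$ we have
\[
\int_I|\pout|^2\le F(z)+2\varepsilon\le P(z)+4\varepsilon .
\]
The second form of (\ref{io}) and the Cauchy--Schwarz inequality give, for $z'\in I$,
\[
P(z')\le\big(e^{1/8}+\sqrt{e^{1/4}-1}\big)^2\big(P(z)+4\varepsilon\big)\le3\big(P(z)+4\varepsilon\big).
\]
So $P+4\varepsilon$ grows at most fourfold on each such interval, and $P\le16\varepsilon\cdot256^{\Gamma L}$ throughout. By (\ref{need}), $1\le32\varepsilon\,\Gamma L\,256^{\Gamma L}\le32\varepsilon e^{7\Gamma L}$. This proves item 3.

For item 2, absorb the phase of $g$ into $\psi$, which only multiplies $\hat W$ by a phase. Then $g=\sqrt\gamma$ with $0<\gamma\le\Gamma$. Let $\tilde\psi$ be $\pin$ restricted to $[0,L]$. An infinite regular crystal multiplies its Fourier transform by
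\[
S(k)=\frac{ik-\gamma/2}{ik+\gamma/2}=-e^{-2i\arctan(2k/\gamma)} .
\]
The function $S\tilde\psi$ vanishes before $0$, equals $\pout$ on $[0,L]$, and has squared norm $P(L)$ after $L$. Therefore
\begin{equation}\label{reg}
\|S\tilde\psi-\hat W\tilde\psi(\cdot-d)\|\le2\varepsilon+\sqrt{|F(0)|+|F(L)|}\le3\sqrt\varepsilon .
\end{equation}
By (\ref{need}), $\|(S-1)\tilde\psi\|^2\ge1/2$. Since $|S-1|^2\le4$ everywhere and $|S-1|^2\le1/4$ for $|k|>2\gamma$, the band $|k|\le2\gamma$ carries a squared norm of at least $1/16$.

Diagonalize $\hat W$ by a Fourier transform in $t$, and let $e^{i\varphi}$ be one of its values. For small $\tau$, the part of the band where $|S(k)-e^{i\varphi-ikd}|\le\tau$ has measure $O(\gamma\tau^{1/3})$, uniformly in $\varphi$ and $d$. To see this, write the phase difference as
\[
\vartheta(\xi)=\gamma d\,\xi-2\arctan2\xi+{\rm const},\qquad \xi=k/\gamma\in[-2,2].
\]
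If $|\gamma d|\ge8$, then $|\vartheta'|$ is within a factor $2$ of $|\gamma d|$, and the measure in $\xi$ is $O(\tau)$. Otherwise $\vartheta$ approaches only a bounded number of multiples of $2\pi$. Its second and third derivatives are fixed functions with no common zero. We can then use van der Corput's sublevel estimate: on an interval where $|\vartheta^{(r)}|$ is bounded below, $\vartheta$ is within $\tau$ of a given value on a set of measure $O(\tau^{1/r})$.

A function supported in $[0,L]$ has spectral density at most $L/2\pi$ times its squared norm. So if $\tau$ is a small constant times $(1+\Gamma L)^{-3}$, these parts of the band carry at most $1/32$ in total. Then (\ref{reg}) gives $9\varepsilon\ge\tau^2/32$.
\end{proof}

An exponentially small error thus requires both a delay and a structure that is not regular.

\subsection{Optical quantum computer}
\subsubsection{Case no.1: earlier proposals}
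Linear optics is universal when measurements and feed-forward are added [12]. Deterministic gates have been proposed with arrays of nonlinear sites or emitters [13--15], actively coupled cavities [16], and temporal traps [17,18]. For example, the recent scheme [18] reports a fidelity of $99.2\%$ after 17 scatterings, with a modulator between them. All of these use components besides the nonlinear crystal. In a waveguide alone, complete conversion between one and two photons can be obtained by designing the dispersion [19].

The closest work is [7--9], where two pulses cross in a uniform medium and the output is compared with freely propagating pulses. Those papers give the response a finite range. In the local limit (\ref{H}), their gate falls under both item 1 and item 2 of Theorem 1, whose proof did not use the signs of $\alpha$ and $\beta$.

We borrow several ideas. The profiles in Lemma 1 are regularized forms of the known couplings with which a cavity absorbs or emits a given pulse [20,21]. The factorization (\ref{fac}) underlies sources of pure photons, including those with shaped domain structures [22,23]. Giving all rails the same distortion appears in [24]. Computing by collisions goes back to [25], and was proved universal for quantum particles on graphs in [26]. Lemma 3 adapts Behrend's construction [27].

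\subsubsection{Case no.2: one gate in one crystal}
We convert the pair into a $c$ photon in one grating and restore it in a second. We do this for all four logical states, so that all four receive the same delay.

\begin{lemma}
Let $u$ be supported on $[z_0,z_1]$ and $v$ on $[z_2,z_3]$, with $z_1\le z_2$, and let $Q>0$. Take the \emph{catch} and \emph{release} gratings
\begin{align}
g&=u/\rho, & \rho^2(z)&=Q+\int_{z_0}^z|u|^2 &&\text{on }[z_0,z_1],\label{catch}\\
g&=-v/\tilde\rho, & \tilde\rho^2(z)&=Q+\int_z^{z_3}|v|^2 &&\text{on }[z_2,z_3],\label{release}
\end{align}
with $g=0$ between them. The amplitude for the pair to go from $u/\|u\|$ to $v/\|v\|$ is
\[
(1+Q/\|u\|^2)^{-1/2}\,(1+Q/\|v\|^2)^{-1/2}.
\]
\end{lemma}
\begin{proof}
In the catch grating $|g|^2/2=\rho'/\rho$, so (\ref{io}) gives, for any incoming pair,
\begin{equation}\label{sol}
\phi(z)=\frac1{\rho(z)}\int_{z_0}^z u^*\pin .
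\end{equation}
For our input, $\phi(z_1)=\|u\|/\rho(z_1)$. In the release grating $\pin=0$ and $|g|^2/2=-\tilde\rho'/\tilde\rho$. So $\phi/\tilde\rho$ is constant, and $\pout=v\,\phi(z_1)/\tilde\rho(z_2)$.
\end{proof}

\subsubsection{Why Gaussian pulses?}
The gratings act on $s$, while the qubits live on $x$ and $y$. We need pulses that factorize in both sets of variables. Let $A,B,E,G$ be the square roots of the centred normal densities with variances $\alpha\sigma^2$, $\beta\sigma^2$, $\alpha\beta\sigma^2$ and $\sigma^2$. Since $x^2/\alpha+y^2/\beta=t^2/(\alpha\beta)+s^2$,
\begin{equation}\label{fac}
A(x)B(y)=E(t)G(s).
\end{equation}
We will cut $G$ at $|s|=R\sigma$, with $R\ge2$. From now on,
\[
\Phi(s)=\int_{-\infty}^sG^2,\qquad Q=\Phi(-R\sigma),\qquad\lambda=(R+1/R)/\sigma .
\]
The standard tail bounds $R/(R^2+1)\le\sqrt{2\pi}\,e^{R^2/2}Q\le1/R$, and the fact that $G^2/\Phi$ decreases, give
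\begin{equation}\label{mills}
Q\le e^{-R^2/2}/5,\qquad \max_{s'\le s}G^2(s')\le\lambda\Phi(s)\quad\text{for } s\ge-R\sigma .
\end{equation}

\subsubsection{Logical gate CZ on time-bin qubits}
\begin{theorem}
If $\Gamma L\ge60$, there are time-bin qubits and an explicit domain structure that performs CZ with
\[
\varepsilon\le3\,e^{-\Gamma L/48}.
\]
\end{theorem}
\begin{proof}
Choose $R$ and $\sigma$ by $\Gamma L=12(R^2+1)$ and $\lambda=\Gamma$. Put $\Delta=4R\sigma$, so that $L=3\Delta$. The qubits are
\[
A_j(x)=A(x+R\sigma+j\Delta),\qquad B_k(y)=B(y-k\Delta),
\]
each cut at a distance $\Delta/2$ from its centre and normalized. The pair $jk$ meets around $s=R\sigma+(j+k)\Delta$.

Divide the crystal into three sections of length $\Delta$. The first half of each is a catch grating, with $u$ equal to $G$ centred on that half. The second half is a release grating, with $v$ equal to $\pm G$ centred on it. The signs are as follows.
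\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Input & Section & Sign of $v$ & Output\\ \hline
$\ket{00}$ & first & $+$ & $\ket{00}$\\
$\ket{01}$ & second & $+$ & $\ket{01}$\\
$\ket{10}$ & second & $+$ & $\ket{10}$\\
$\ket{11}$ & third & $-$ & $-\ket{11}$\\ \hline
\end{tabular}
\end{center}
The minus sign is a shift of the domains by half a period. In a catch grating $|g|^2=G^2/\Phi\le\Gamma$ by (\ref{mills}), and in a release grating $|g|^2$ is the mirror image of this. Each section moves $s$ by $d=2R\sigma$ and keeps $t$. By (\ref{fac}) this means $d_a=-\alpha d$ and $d_b=\beta d$ for all four states.

For each state there are three sources of error. We use $Q<0.023$.
\begin{enumerate}
\item Removing the cuts on $A$ and $B$ costs at most $0.1\sqrt Q$, because $\Phi(-2R\sigma)\le e^{-3R^2/2}Q\le Q/400$.
\item Cutting and normalizing $G$ costs $(2-2\sqrt{1-2Q})^{1/2}\le1.43\sqrt Q$.
\item By Lemma 1 the transfer amplitude is $(1-2Q)/(1-Q)$. This costs $\sqrt{2Q/(1-Q)}\le1.44\sqrt Q$.
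\end{enumerate}
The other two sections add nothing, since they are unitary and leave the cut input and the cut target unchanged. Items 1 and 2 occur at both ends. So $\varepsilon\le4.5\sqrt Q\le3e^{-\Gamma L/48}$.
\end{proof}

By Theorems 1 and 2, the shortest crystal for CZ has $L=\Theta(\Gamma^{-1}\ln(1/\varepsilon))$ as $\varepsilon\to0$. At $\Gamma L=600$ our gate has $\varepsilon<1.2\cdot10^{-5}$, while every gate without delay has $\varepsilon>2\cdot10^{-4}$.

\subsubsection{Case no.3: a whole circuit in one crystal}
Two obstacles remain. The crystal does nothing to a lone $a$ or $b$ photon, and two photons that have passed each other never meet again. We overcome both by sending a train of fast photons through a train of slow ones. Each photon has one of two frequencies, separated by $K$ in our units.

\begin{theorem}
There is a constant $C$, depending only on $\alpha$, with the following property. Take any circuit of depth $T$ made of two-qubit gates between neighbours on a line of $n$ qubits. Put $M=nT$, and let $0<\varepsilon<1/2$ and $K\ge C\Gamma M/\varepsilon$. Then an explicit domain structure of length
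\begin{equation}\label{length}
L\le\Gamma^{-1}M\,e^{C\sqrt{\ln M}}\,\ln(M/\varepsilon)
\end{equation}
maps every encoded input state to within $\varepsilon$ in norm of the encoded output of the circuit. At each end the state is carried by the frequencies of $2n$ photons. The other $O(M)$ photons are in a fixed product state.
\end{theorem}
The proof fills the rest of this section. Constants in $O(\cdot)$ may depend on $\alpha$. We set
\[
\lambda=\Gamma/3,\qquad D=\frac{2R\sigma}{\mu}=\frac{6(R^2+1)}{\mu\Gamma},\qquad\kappa=\frac{4\lambda}{\mu K},\qquad\zeta=\sqrt Q+\kappa .
\]
With $R^2=O(\ln(M/\varepsilon))$ and $C$ large, $\zeta$ is as small a fixed multiple of $\varepsilon/M$ as we wish. In particular $\kappa\le1/3$.

\subsubsection{OQC qubits}
A photon with nominal entrance time $x_0$ or $y_0$ has the states
\[
\ket{l,m}_a=A(x-x_0+\alpha lD)e^{imKx},\qquad \ket{l,m}_b=B(y-y_0-\beta lD)e^{imKy},
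\]
with \emph{delay} $l\in\{0,\dots,4\}$ and \emph{frequency} $m\in\{0,1\}$. We design the circuit as if these were orthonormal, and account for their overlaps at the end. A logical qubit uses two carrier photons, with frequencies $01$ for zero and $10$ for one.

Let $s_0,t_0$ be the nominal meeting point and time of a pair. By (\ref{fac}), the state $\ket{l,m}_a\ket{l',m'}_b$ equals
\begin{equation}\label{pair}
E\big(t-t_0-\alpha\beta(l'-l)D\big)e^{iK(m+m')t}\cdot G(s-s_0-wD)\,e^{iKks}.
\end{equation}
We call $w=\alpha l+\beta l'$ its \emph{place} and $k=\beta m'-\alpha m$ its \emph{wave number}.

A \emph{packet} is a unit combination of such states with common $l$, $l'$ and $m+m'$. It has the form (\ref{pair}) with $e^{iKks}$ replaced by $\sum_ku_ke^{iKks}$. The sum has one term, or two terms whose wave numbers differ by $1$. Two packets are \emph{apart} if either of the following holds.
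\begin{enumerate}
\item Their places differ by at least $\mu$.
\item Their places are equal, their coefficients satisfy $\sum_ku_k^*u'_k=0$, and their unequal wave numbers differ by at least $\mu$.
\end{enumerate}

\subsubsection{Elementary moves}
A \emph{move} $X\to Y$ takes a packet to another with the same $m+m'$ and with both delays raised by the same positive integer.

\begin{lemma}
Two gratings with $|g|^2\le\Gamma$, of half-width $R\sigma$ and centred at the places of $X$ and $Y$, perform the move with error $O(\zeta)$. They change any packet that is apart from both $X$ and $Y$ by $O(\zeta)$.
\end{lemma}
\begin{proof}
By (\ref{pair}), $X$ and $Y$ have the same dependence on $t$. Let $u$ and $v$ be their factors in $s$, cut at a distance $R\sigma$ from the centre, and use (\ref{catch}) and (\ref{release}). Cutting a packet costs $O(\sqrt Q)$.

Put the origin at the centre of the catch grating. Integration by parts and (\ref{mills}) give
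\[
\Big|\int_{-R\sigma}^zG^2(s)e^{iqs}ds\Big|\le\frac2{|q|}\max_{s\le z}G^2(s)\le\frac{2\lambda\Phi(z)}{|q|}.
\]
For any two packets, $\sum|u_k||u'_{k'}|\le2$. So the terms of an overlap integral with $|q|\ge\mu K$ contribute at most $\kappa\Phi(z)$ in total.

Applied to $|u|^2$, this gives $|\rho^2-\Phi|\le\kappa\Phi$. Hence $\rho^2\ge\frac23\Phi$, and $|g|^2\le3G^2/\Phi\le\Gamma$. Also $\|u\|^2=1+O(\zeta)$. The same holds for $v$ by reflection. Lemma 1 now gives $X\to Y$ with error $O(\zeta)$.

Take a cut packet that is apart from $X$. In the first case it does not overlap the catch grating, because $\mu D=2R\sigma$. In the second case the terms with $q=0$ cancel in (\ref{sol}), so $|\phi|\le\kappa\Phi/\rho$. Then $|\pout-\pin|\le\frac32\kappa|u|$, and the final value of $\phi$ is $O(\kappa)$.

Finally, solving (\ref{io}) backwards is the same as replacing $z$ by $-z$ and $g$ by $-g$. So the inverse of the release grating is a catch grating for $v$, and it changes a packet apart from $Y$ by $O(\zeta)$. A unitary and its inverse move any vector by the same distance, so the release grating does too.
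\end{proof}

\subsubsection{Why mirrors?}
To interact again, the state of a slow photon must be handed to a fast one, and conversely. We call this operation a \emph{mirror}. It is made of moves.

Let an $a$ photon be in the span of the four states $e=(l,m)\in\{0,1\}^2$, possibly entangled with other photons. Write $r=2-l$. For each $e$ we use a \emph{receiver} $b_e$ prepared in $\ket{0,0}$ and a \emph{relay} $a_e$ prepared in $\ket{0,m}$. We also use one \emph{output} photon $b_*$ prepared in $\ket{0,0}$. There are three steps, each done for all four $e$. The $a$ photon is always written first.
\begin{enumerate}
\item The input meets $b_e$, with the move $\ket{l,m}\ket{0,0}\to\ket{2,0}\ket{r,m}$. The other states that occur have $b_e$ in $\ket{0,0}$, and the input in $\ket{2,0}$ or in one of its other three states. They differ from $X$ by at least $\alpha$ in place or, at equal place, by $\alpha$ in wave number. Their places are at most $2\alpha$, while $Y$ has place $2\alpha+\beta r$.
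\item The relay $a_e$ meets $b_e$, with the move $\ket{0,m}\ket{0,0}\to\ket{r,0}\ket{r,m}$. The only other state is $\ket{0,m}\ket{r,m}$. Its place is $\beta r$, while $X$ and $Y$ have places $0$ and $r$. After this step, $a_e$ is in $\ket{0,m}$ if the input was $e$, and in $\ket{r,0}$ otherwise.
\item The relay $a_e$ meets $b_*$, with the same move as in step 2. The other states have $a_e$ in $\ket{r,0}$, and $b_*$ in $\ket{0,0}$ or in the state $\ket{r',m'}$ of some $e'\ne e$. Their places are at least $\alpha$, while $X$ has place $0$. They differ from $Y$ by at least $\beta$ in place unless $r'=r$, and then by $\beta$ in wave number.
\end{enumerate}
So in all twelve moves the other states are apart from $X$ and $Y$, and Lemma 2 applies. Whatever the input was, it ends in $\ket{2,0}$, each $b_e$ ends in its state $\ket{r,m}$, and each $a_e$ in its state $\ket{r,0}$. The net effect is
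\begin{equation}\label{mirror}
\ket{l,m}_a\longmapsto\ket{2-l,m}_{b_*}.
\end{equation}
Adding a constant to the input delay shifts all places in step 1 equally. So the input delays may also be $2+l$. Exchanging $a$ with $b$ and $\alpha$ with $\beta$ gives the opposite mirror.

\subsubsection{Logical gates based on the domain structure}
For a unit vector $\chi$ in the span of the frequency states $\ket{01},\ket{10}$, define
\begin{equation}\label{gate}
\hat V(\chi,\theta)=1+(e^{i\theta}-1)|\chi\rangle\langle\chi| .
\end{equation}
The wave numbers of $\ket{01},\ket{10}$ are $\beta,-\alpha$. Those of $\ket{00},\ket{11}$ are $0,\beta-\alpha$. So at a common place, $\chi$ is apart from $\ket{00}$, from $\ket{11}$, and from the orthogonal combination $\chi^\perp$.

A \emph{round} applies a mirror to each photon of a pair $a,b$. It exchanges the two frequency qubits between the waves, and its two outputs then meet. A \emph{cell} takes a pair with definite delays through three rounds.
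\begin{enumerate}
\item After the first round both delays are $2$. When the outputs meet, a move takes $\chi$ from delays $(2,2)$ to $(3,3)$ and leaves the other three states alone.
\item By (\ref{mirror}), the second round puts the image of $\chi$ at delays $(1,1)$ and the other three states at $(2,2)$. When the outputs meet, a move takes this image to $(2,2)$ and multiplies it by $e^{i\theta}$.
\item The third round has no additional move.
\end{enumerate}
Thus a cell performs any gate (\ref{gate}), and the qubit that arrived on one wave leaves on the other. It uses 74 moves and 27 new photons of each wave.

On the two carriers of one logical qubit, (\ref{gate}) is an arbitrary one-qubit gate up to a global phase. On the adjacent carriers of two neighbouring qubits, $\hat V(\ket{01},\pi)$ is CZ. By [11], the circuit becomes $O(T)$ layers of gates (\ref{gate}) on neighbouring carriers.

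Number the cells $2n,\dots,N$. Cell $i$ takes its $b$ input from cell $i-1$ and its $a$ input from cell $i-2n+1$. The initial carriers $2,\dots,2n$ count as the $a$ outputs of empty cells $1,\dots,2n-1$, and carrier $1$ as the $b$ output of cell $2n-1$. Successive cells then act on the carriers $(1,2),(2,3),\dots,(2n,1)$, and so on cyclically. Each cycle can perform one layer, with $\theta=0$ in unused cells. So $N=O(M)$ suffices.

\subsubsection{Positions of the gratings}
A grating is permanent, so it acts on every pair that meets in it. We need entrance times for which each pair used in a move has a meeting point of its own. Separating all pairs would cost a length of order $M^2$. But a move involves an $a$ photon of cell $i$ and a $b$ photon of cell $j$ only if $j-i$ is one of $o_0=0$, $o_1=-1$, $o_2=2n-1$.

\begin{lemma}
There are increasing sequences of positive integers $p_i,q_j\le Ne^{O(\sqrt{\ln N})}$, $1\le i,j\le N$, such that $j-i\in\{o_0,o_1,o_2\}$ and $p_{i'}+q_{j'}=p_i+q_j$ imply $(i',j')=(i,j)$.
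\end{lemma}
\begin{proof}
Write each integer $0\le i\le2N$ with $h=\lceil\sqrt{\ln N}\rceil$ digits $i_0,\dots,i_{h-1}$ in the base $\lceil(2N+1)^{1/h}\rceil$. Put
\[
f(i)=\sum_\nu(i_\nu\bmod2)\,3^\nu+3^h\sum_\nu i_\nu^2 .
\]
Then $0\le f<Z$ for an integer $Z=e^{O(\sqrt{\ln N})}$.

Suppose $i+j=2k$ and $f(i)+f(j)=2f(k)$. The lowest $h$ ternary digits add without carries, so $i_\nu$ and $j_\nu$ have equal parity. Hence the integers $(i_\nu+j_\nu)/2$ are the digits of $k$. The remaining part of the equation then reads $\sum(i_\nu-j_\nu)^2=0$. So $i=j=k$.

Now define
\[
p_i=(2Z)^3i+\sum_{\nu=0}^2(2Z)^\nu f(i+o_\nu),\qquad q_j=(2Z)^3j+\sum_{\nu=0}^2(2Z)^\nu f(j).
\]
The three lowest digits in base $2Z$ add without carries. If $j=i+o_\nu$, equality of the sums gives $(i'+o_\nu)+j'=2j$ and $f(i'+o_\nu)+f(j')=2f(j)$. Hence $j'=j$ and $i'=i$.
\end{proof}

In each cell, number the photons of each wave from $0$ to $26$. Go round by round, and within a round list the receivers, then the relays, then the output. Give the $a$ photon $\nu$ of cell $i$ and the $b$ photon $\nu'$ of cell $j$ the nominal times
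\[
x_0=-30D(729p_i+\nu),\qquad y_0=30D(729q_j+27\nu').
\]
Their meeting point $s_0=y_0-x_0$ determines $p_i+q_j$, $\nu$ and $\nu'$. By Lemma 3, the meeting point of a pair used in a move is at least $30D$ from that of every other pair. There we write the two gratings of the move. Elsewhere $g=0$. Each photon meets its partners in the order of their numbers, which is the order the mirrors and cells require. The total length is $DNe^{O(\sqrt{\ln N})}$, which gives (\ref{length}).

\subsubsection{Error of the whole computation}
It remains to justify the two-photon analysis when all photons are present. Cut every pulse at a distance $D\ge4R\sigma$ from its centre. This changes it by $O(\zeta)$ and confines it to within $5D$ of its nominal time.

Let a superposition of products of cut pulses enter the gratings of one move. For small $\eta$, these couple only to pairs with $|s-s_0|\le5D$. The intended pair has $|t-t_0|\le5D$, and $t$ is conserved. Since $x=t-\alpha s$ and $y=t+\beta s$, the re-emitted photons stay within $10D$ of their nominal times. Hence photons of the same wave occupy disjoint time windows and can be treated as separate tensor factors. Any other pair meets within $20D$ of its own nominal point, so at least $10D$ from $s_0$, and is not coupled. On these states the evolution is therefore exactly the two-photon evolution of the intended pair, times the identity.

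For one photon, let $J_1$ send an orthonormal basis of $\mathbb C^{10}$ to its ten cut pulses. Before cutting, pulses with different delays overlap by at most $e^{-\mu D^2/8\sigma^2}\le e^{-R^2}$. Pulses with equal delays and different frequencies overlap by at most $e^{-\mu K^2\sigma^2/2}=O(\kappa)$. So $J_1^\dagger J_1=1+O(\zeta)$. Let $J$ be the tensor product of these maps over all $O(M)$ photons. Since $M\zeta$ is small, $J^\dagger J=1+O(M\zeta)$, and every partial product has norm at most $2$.

Let $\Omega_\nu$ be the ideal unit vector after $\nu$ moves, taken in the order of their positions. Let $\hat U_\nu$ be the true evolution through move $\nu$. In $\Omega_{\nu-1}$, the active pair lies in the span of $X$ and of a bounded number of orthonormal packets apart from $X$ and $Y$. Lemma 2 therefore gives
\[
\|\hat U_\nu J\Omega_{\nu-1}-J\Omega_\nu\|=O(\zeta).
\]
Each $\hat U_\nu$ is unitary on the full multi-photon space, so these errors at most add. The total is $O(M\zeta)$, including the normalization of the input and output. By our choice of $\zeta$ it is at most $\varepsilon$. This proves Theorem 3.\hfill$\square$

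\section{Conclusion}
The aim of [1], to do all quantum logic in one crystal, can be reached in the multimode three-wave model. A regular structure limits the gate error to a power of the length. A shaped structure makes it exponentially small, and this dependence is optimal up to the constant in the exponent, which we have not determined. The same kind of gratings also provides one-qubit gates and wiring, in a length almost linear in the size of the circuit. For a classical input, the only other components are sources of unentangled single photons and detectors that resolve time and frequency.

These are statements about the model (\ref{H}), which has no loss, higher-order dispersion or fabrication error. They require $\Gamma L\gg1$, far beyond present crystals. Theorem 3, unlike Theorem 2, also needs a frequency separation proportional to $M/\varepsilon$, and this must stay within the range of the envelope description. If $K$ is limited, one can use the theorem with the weaker coupling $\Gamma=K\varepsilon/(CM)$. The length then remains polynomial in $M$ and $1/\varepsilon$.

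\end{document}
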